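\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newtheorem{lm}{Lemma}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\begin{document}

\title[Almost efficient bounded generation]{Almost efficient bounded elementary generation of Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G30, 20H05, 11N36}
\keywords{Chevalley groups; bounded generation; Mennicke symbols; word metric}

\begin{abstract}
Chevalley groups of rank $\ge2$ over $\Z$ and $\F_q[t]$ are boundedly generated by root elements, but the known proofs use parameters whose length is exponential in the length $n$ of the given matrix. We show that boundedly many root elements suffice with parameters of length $n^{O(\log\log n)}$ over $\Z$, and of polynomial length over $\F_q[t]$. We also show that $O(\log n)$ root elements suffice with parameters of length $O(n)$. Over $\F_q[t]$ with $q$ of the order of $n$, the latter bound is optimal up to a factor $\log\log n$. In particular, bounded generation cannot be both efficient and uniform in the ring.
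\end{abstract}

\maketitle

\section*{Introduction and State of Art}

Let $G(\Phi,R)$ be the simply connected Chevalley group of a reduced irreducible root system $\Phi$ of rank $\ge2$. Bounded elementary generation says that every $g\in G(\Phi,R)$ can be written as
\begin{equation}\label{fact}
g=x_{\alpha_1}(\xi_1)\cdots x_{\alpha_L}(\xi_L),
\end{equation}
with $L$ independent of $g$. This paper is about the size of the parameters $\xi_i$.

Throughout, $R$ is $\Z$ or $\F_q[t]$. The {\bf height} of $\xi\in R$ is $h(\xi)=\log(e+|\xi|)$, respectively $h(\xi)=1+\deg\xi$, with $h(0)=1$. The height of a matrix is the largest height of its entries. By a theorem of Lubotzky, Mozes and Raghunathan \cite{LMR2}, it is comparable with the word length. Bounded generation is called {\bf efficient}, or quasi-isometric, if \eqref{fact} can be achieved with $L=O(1)$ and $h(\xi_i)=O(h(g))$. This is the form suited to geometric questions, since it gives paths that are short in the word metric. Let us recall what is known, writing $n=h(g)$.

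\smallskip
$\bullet$ The Euclidean algorithm gives parameters of height $O(n)$, but uses $O(n)$ factors.

\smallskip
$\bullet$ Carter and Keller \cite{CK} and Tavgen \cite{Ta} proved bounded generation in the number case. Nica \cite{Ni} and Kunyavski\u\i, Plotkin and Vavilov \cite{KPV1} proved it over $\F_q[t]$. Building on work of Carter--Keller--Paige, Morris, Trost and others, the latter three authors then showed \cite{KPV2} that one bound $L(\Phi)$ serves all Dedekind rings of arithmetic type. The constructive proofs raise a matrix to a power as large as the exponent of a group $(R/b)^*$. Their parameters therefore have height {\it exponential\/} in $n$.

\smallskip
$\bullet$ Lubotzky, Mozes and Raghunathan \cite{LMR1} proved that $\SL(r,\Z)$ is efficiently boundedly generated by copies of $\SL(2,\Z)$. Morris \cite{Mo} extended this to isotropic arithmetic groups and their subgroups of $\Q$-rank one. These results do not decompose the rank one factors.

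\smallskip
We know of no subexponential bound for the heights when $L$ is bounded. Our first theorem provides one. In all statements $n\ge16$, and the constants depend on $\Phi$ only.

\begin{maintheorem}\label{A}
There are constants $L$ and $C$ such that every $g\in G(\Phi,R)$ of height $\le n$ is a product of at most $L$ root elements whose parameters have height at most
$$ n^{C\log\log n}\quad\text{if } R=\Z,\qquad\qquad Cq^2n^5\quad\text{if } R=\F_q[t]. $$
\end{maintheorem}

The second theorem shows that efficient bounded generation holds up to a logarithmic factor.

\begin{maintheorem}\label{B}
There is a constant $C$ such that every $g\in G(\Phi,R)$ of height $\le n$ is a product of root elements with parameters of height $\le Cn$, the number of factors being at most
$$ C\log n\quad\text{if } R=\Z,\qquad\qquad C\log(qn)\quad\text{if } R=\F_q[t]. $$
\end{maintheorem}

For instance, a matrix in $\SL(3,\Z)$ with entries bounded by $T$ is a product of $O(\log\log T)$ elementary matrices with entries bounded by $T^{O(1)}$.

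The third theorem shows that the logarithm in Theorem \ref{B} cannot be removed uniformly in the ring.

\begin{maintheorem}\label{C}
There are constants $c,C>0$ with the following property. Let $n\le q$, and let the positive integers $L,D$ satisfy
$$ L<cn,\qquad LD\log(2L)<cn\log q. $$
Then some element of $G(\Phi,\F_q[t])$ of height $\le Cn$ is not a product of $L$ root elements with parameters of height $\le D$.
\end{maintheorem}

Take $q=n$. With parameters of height $O(n)$, the number of factors needed lies between constant multiples of $\log n/\log\log n$ and $\log n$. With boundedly many factors, one needs parameters of height $\gg n\log n$. So the uniform theorem of \cite{KPV2} has no efficient version.

\begin{rk}
These results fall short of deciding whether a {\it single\/} group, such as $\SL(3,\Z)$, is efficiently boundedly generated by root elements. We also do not treat other arithmetic rings.
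\end{rk}

The proofs have the following ingredients.

\smallskip
$\bullet$ The problem reduces to trivialising a Mennicke symbol $[a,b]$. The Cayley--Hamilton device of \cite{CK} gives the relation $[a^m,b]=[a,b^m]$ in boundedly many moves, at the price of multiplying heights by $m$.

\smallskip
$\bullet$ To keep $m$ small we replace the usual large prime modulus by a product of many small primes $p$ with $|R/p|-1$ dividing $m$. Over $\F_q[t]$ we use all primes of one degree. Over $\Z$ we use the primes of Adleman, Pomerance and Rumely \cite{APR}. Subset products of such primes are familiar from the construction of Carmichael numbers \cite{AGP}.

\smallskip
$\bullet$ The primes of \cite{APR} are too sparse for the large sieve, and we cannot show that they generate a given residue group. This is the main difficulty. We get around it by constructing an intermediate modulus one prime factor at a time, so that it is adapted both to the given symbol and to these primes.

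\smallskip
$\bullet$ The lower bound combines van der Kallen's use of $K_2$ in \cite{vdK} with a rank estimate coming from a valuation, and with B\'ezout's theorem.

\smallskip
Sections \ref{prelim} and \ref{support} contain the notation and the arithmetic lemmas. Section \ref{red} reduces the problem to Mennicke symbols, and Section \ref{exp} shows how to move exponents. Theorem \ref{A} is proved in Sections \ref{fun} and \ref{num}, Theorem \ref{B} in Section \ref{lin}, and Theorem \ref{C} in Section \ref{low}. Section \ref{end} lists open problems.

\section{Notation and preliminaries}\label{prelim}

\subsection{Chevalley groups and heights}
We fix a faithful representation of the Chevalley--Demazure group scheme $G$ of type $\Phi$. We write $E(\Phi,\cdot)$ for the elementary subgroup, and $\phi_\alpha\colon\SL_2\to G$ for the embedding attached to a root $\alpha$. Implied constants depend on $\Phi$ only, and never on $q$. By increasing $n$ we may assume it to be larger than any given constant.

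Call an element of $G(\Phi,R)$ {\bf $H$-trivial} if it is a product of $O(1)$ root elements with parameters of height $O(H)$. We use two facts constantly. First, if the data have height $O(H)$, then residues, B\'ezout coefficients and solutions of Chinese remainder problems with two moduli can be chosen of height $O(H)$. Second, we have the following principle.

\begin{lm}\label{univ}
Let $\Lambda$ be a fixed finitely generated commutative ring, and let $x\in E(\Phi,\Lambda)$. If a homomorphism $\Lambda\to R$ takes the generators to elements of height $O(H)$, then the image of $x$ is $H$-trivial.
\end{lm}

\begin{proof}
Write $x$ as a product of root elements over $\Lambda$ and specialise.
\end{proof}

The subgroup $E(\Phi,\Lambda)$ is normal for every commutative ring $\Lambda$ \cite{Tad}. Take $\Lambda=\Z[G][\xi]$. It follows that a conjugate of an $H$-trivial element by an element of height $O(H)$ is $H$-trivial. So in a computation with boundedly many matrices of height $O(H)$, we may treat the $H$-trivial elements as if they formed a normal subgroup.

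\subsection{Mennicke symbols}
Fix a root $\alpha$. For a unimodular pair $(a,b)$, let $[a,b]$ denote $\phi_\alpha(\gamma)$, where $\gamma\in\SL_2$ has first row $(a,b)$. Over $R$ we always take $\gamma$ of height $O(h(a)+h(b))$. Call $\alpha$ {\bf admissible} if the relations
\begin{equation}\label{men}
[a,b]=[a,b+\tau a]=[a+\tau b,b],\qquad [a,bb']=[a,b][a,b']
\end{equation}
hold modulo $E(\Phi,\Lambda)$ over every commutative ring $\Lambda$. The first ones hold for every root, and a symbol with a unit entry is always trivial. Since $(a,b)$ can be moved to $(b,-a)$, the relations \eqref{men} imply $[a,b]=[b,a]$.

It is classical that a root lying in a subsystem of type $\mathsf A_2$ is admissible \cite{BMS}. In type $\mathsf C_2$, write $[a,b]$ for the short root symbol and $\{a,b\}$ for the long root symbol. The matrix identities of \cite[Lemma 13.3]{BMS}, see also \cite[Section 5]{KPV1}, give
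\begin{equation}\label{sp}
[a,b]\,\{a,b'\}=\{a,b^2b'\}
\end{equation}
modulo the elementary group, over any commutative ring. Hence $[a,b]=\{a,b^2\}$, and the short roots of a subsystem $\mathsf C_2$ are admissible too.

We say that a relation between symbols holds {\bf at height $H$} if it holds up to an $H$-trivial factor. By Lemma \ref{univ}, the relations \eqref{men} and \eqref{sp} hold at height $H$ whenever their entries have height $O(H)$.

\section{Supporting statements}\label{support}

\subsection{Arithmetic lemmas}
We use the following known results.

\begin{lm}\label{known}\leavevmode
\begin{enumerate}
\item {\rm(Linnik; \cite[Corollary 18.8]{IK}.)} There is a constant $C_0$ such that for $r\ge2$ and $Q\ge r^{C_0}$, every invertible class modulo $r$ contains at least $Q^{1/2}$ primes $\le Q$.
\item {\rm(Large sieve; \cite[Theorem 7.13]{IK}.)} For complex numbers $a_\nu$,
$$\sum_{P\le Q\ \mathrm{prime}}\ \sum_{\chi\ne1\ (\mathrm{mod}\ P)}\Big|\sum_{\nu\le N}a_\nu\chi(\nu)\Big|^2\le(Q^2+N)\sum_{\nu\le N}|a_\nu|^2 .$$
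\item {\rm(\cite[Lemma 1]{HB}.)} For large $y$ there are at least $y/\log^3y$ primes $\ell$ with $\sqrt y<\ell\le y$ such that $(\ell-1)/2$ has no prime factor $\le y^{1/5}$.
\item {\rm(\cite[Proposition 10]{APR}.)} There is $c_0>0$ such that for every $x>10$ some $m<x^2$ is divisible by $p-1$ for more than $\exp(c_0\log x/\log\log x)$ primes $p$.
\item {\rm(Weil; see \cite{Ro}.)} Let $\chi$ be a non-trivial character modulo a polynomial of degree $d$ in $\F_q[t]$. The sum of $\chi(\ell)$ over the monic primes $\ell$ of degree $k$ has absolute value at most $(d+1)q^{k/2}/k$. In particular, for large $n$ and $d\ge4n$, every invertible class modulo a non-zero polynomial of degree $\le n$ contains a monic prime of degree $d$.
\end{enumerate}
\end{lm}

\subsection{The auxiliary prime}
Let $a,b\in R$ be coprime, non-zero and of height $\le n$. We define a number $y$ and a set $\cL$ of small primes.

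\smallskip
$\bullet$ If $R=\Z$, we assume that $a$ is odd. We put $y=n^{20}$, and let $\cL$ be the set from Lemma \ref{known}(3).

\smallskip
$\bullet$ If $R=\F_q[t]$, we choose some $d\ge4n$ and let $k$ be the least integer with $q^k\ge d^4$. Note that $k<d$. We put $y=q^k$, and let $\cL$ be the set of monic primes of degree $k$. Then $|\cL|\ge y/2k$.

\begin{lm}\label{aux}
There is a prime $P\equiv b\pmod a$, not in $\cL$, such that
\begin{equation}\label{gap}
\Big|\sum_{\ell\in\cL}\chi(\ell)\Big|\le|\cL|^{19/20}
\end{equation}
for every non-trivial character $\chi$ modulo $P$. In the number case $P\equiv3\pmod4$ and $h(P)=O(n)$. In the function case $\deg P=d$.
\end{lm}

\begin{proof}
In the function case take any monic prime $P\equiv b\pmod a$ of degree $d$. By Lemma \ref{known}(5) the sum is at most $2y^{3/4}/k$, which gives \eqref{gap}.

In the number case we use Linnik's amplification of the large sieve. Take $Q=e^{C_1n}$, with $C_1$ so large that Lemma \ref{known}(1) applies to the modulus $4|a|$. Let $j$ be the least integer with $y^j\ge Q^2$. Then $j\le n$ and $y^j\le yQ^2$.

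The $j$-th power of the sum in \eqref{gap} has the form $\sum_{\nu\le y^j}a_\nu\chi(\nu)$ with $\sum a_\nu^2\le j!\,|\cL|^j$. By Lemma \ref{known}(2), the number of primes $P\le Q$ for which \eqref{gap} fails is at most
$$ 2\big(j\,y\,|\cL|^{-9/10}\big)^j\le2y^{j/6}\le 2(yQ^2)^{1/6}<Q^{2/5}. $$
There are at least $Q^{1/2}$ primes $\le Q$ in the required class modulo $4|a|$. So one of them exceeds $y$ and satisfies \eqref{gap}.
\end{proof}

\begin{lm}\label{cover}
Every class in $(R/P)^*$ contains a product $A$ of distinct primes from $\cL$, with $h(A)=O(n)$ in the number case and $h(A)=O(d)$ in the function case.
\end{lm}

\begin{proof}
Let $N=|(R/P)^*|$ and $K=\lceil20\log(2N)/\log|\cL|\rceil+2$. Let $j\ge K-2$. By \eqref{gap} and orthogonality, the number of $j$-tuples from $\cL$ whose product lies in a given class is between $\frac12|\cL|^j/N$ and $\frac32|\cL|^j/N$.

Among these $K$-tuples, at most $\binom K2|\cL|\cdot\frac32|\cL|^{K-2}/N$ have a repeated entry. Since $2K^2<|\cL|$, some $K$-tuple has none. Finally, $K=O(n/\log n)$ in the number case and $K=O(d/k)$ in the function case, which gives the bounds on $h(A)$.
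\end{proof}

\section{Reduction to rank one and switching root lengths}\label{red}

\begin{lm}\label{reduce}
Every $g\in G(\Phi,R)$ of height $\le n$ is a product of $O(1)$ elements of height $O(n)$, each of which is either a root element or a symbol $[a,b]$ attached to an admissible root.
\end{lm}

\begin{proof}
The first step is in the spirit of \cite{LMR1}. Let $F$ be the fraction field of $R$ and $B$ the standard Borel subgroup. Suppose that $g\in B(F)wB(F)$ with $w\ne1$, and choose a simple root $\alpha$ such that $s_\alpha w$ is shorter than $w$. There is a point of the projective line $\SL_2(F)/B_2(F)$, where $B_2$ is the triangular subgroup, whose representatives $\gamma$ satisfy $\phi_\alpha(\gamma)^{-1}g\in B(F)s_\alpha wB(F)$. This point is a rational function of $g$ on the Bruhat cell, so its coordinates have height $O(n)$. As $R$ is a principal ideal domain, we may take $\gamma\in\SL(2,R)$ of height $O(n)$.

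After at most $|\Phi^+|$ such steps we reach an element of $B(R)$ of height $O(n)$, and this element is $n$-trivial. It remains to treat $\phi_\alpha(\gamma)$ for the roots not yet known to be admissible. These are the short roots of $\mathsf G_2$ and the long roots of $\mathsf C_l$, $l\ge2$. Write $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$.

\smallskip
$\bullet$ {\it Short roots of $\mathsf G_2$.} Number the non-zero weights $v_0,\dots,v_5$ of the $7$-dimensional representation cyclically, so that $\alpha=v_0-v_1$. Then $\phi_\alpha(\gamma)$ takes a basis vector of weight $v_0$ to a vector with coordinates $a$ and $\pm c$ at $v_0$ and $v_1$. Both $v_2-v_0$ and $v_2-v_1$ are roots. The corresponding root elements, applied in this order with parameters $\pm d$ and $\pm b$, make the coordinate at $v_2$ equal to $ad-bc=1$.

The Chevalley--Matsumoto decomposition \cite{Ma} now reduces our element to $\phi_\beta(\gamma')$ with $\beta$ long, hence admissible. All this takes place over $\Z[\SL_2]$, so the heights remain $O(n)$.

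\smallskip
$\bullet$ {\it Long roots of $\mathsf C_l$.} By \eqref{sp} it suffices to move $(a,b)$ to a pair whose second entry is a square. For this we only need a prime element $a'\equiv a\pmod b$ of height $O(n)$ modulo which $b$ is a square. We may assume $ab\neq0$.

Over $\Z$, first make $b$ negative by adding a multiple of $a$. Choose $a_0\equiv a\pmod b$ prime to $4b$. The Kronecker character $\left(\frac{4b}{\cdot}\right)$ is odd, so it equals $1$ at $\varepsilon a_0$ for some sign $\varepsilon$. Take $a'=\varepsilon p$, where $p\equiv\varepsilon a_0\pmod{4b}$ is a prime given by Lemma \ref{known}(1).

Over $\F_q[t]$ with $q$ even, any prime $a'$ given by Lemma \ref{known}(5) will do. For $q$ odd, first make $\deg b$ odd. Take a prime $a'\equiv a\pmod b$ of a fixed degree $O(n)$ and with leading coefficient $\lambda$. By the symmetry of resultants, the norm of $b$ from $R/a'$ to $\F_q$ equals $\lambda^{-\deg b}$ times a constant independent of $a'$. For a suitable $\lambda$ this norm is a square, and then $b$ is a square modulo $a'$.
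\end{proof}

So it suffices to prove Theorems \ref{A} and \ref{B} for a symbol $[a,b]$ attached to an admissible root, with $h(a),h(b)\le n$. We may assume that $ab\ne0$. Over $\Z$ we may also assume, by symmetry, that $a$ is odd.

\section{Moving exponents}\label{exp}

The next lemma is a symmetric form of the Cayley--Hamilton argument of \cite{CK}. It plays the role of the swindling lemmas in \cite{Ni,KPV2}. The point is that the number of moves does not depend on $m$.

\begin{lm}\label{move}
Let $a,b$ be coprime of height $\le H$, and let $m\ge1$. Then $[a^m,b]=[a,b^m]$ at height $mH$.
\end{lm}

\begin{proof}
Choose $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL(2,R)$ of height $O(H)$. By the Cayley--Hamilton theorem, $\gamma^m=X+Y\gamma$, where $X,Y\in R$ have height $O(mH)$. Put $a_m=X+Ya$. Reducing $\gamma$ modulo $b$ and modulo $c$, we see that $a_m$ is congruent to $a^m$ modulo each of them. The equation $\det\gamma^m=1$ gives
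$$ X^2\equiv1\pmod Y,\qquad Y^2bc\equiv-1\pmod{a_m}. $$
All the following relations hold at height $mH$. The first congruence gives $[a_m,Y]^2=[X^2,Y]=1$. The second then gives $[a_m,b][a_m,c]=1$, that is,
$$ [a^m,b]\,[a^m,c]=1. $$
Apply this also to the matrix $\left(\begin{smallmatrix}a&a+b\\c&c+d\end{smallmatrix}\right)$, which has the same $c$. We obtain $[a^m,b]=[a^m,a+b]$. By symmetry $[b^m,a]=[b^m,a+b]$. Since $a^m\equiv\pm b^m\pmod{a+b}$, the right-hand sides agree.
\end{proof}

\section{Boundedly many factors: function case}\label{fun}

We prove Theorem \ref{A} for $R=\F_q[t]$. Choose a prime number $d\ge4n$ that does not divide $q-1$, with $d=O(n+\log q)$. Let $k$, $\cL$ and $P$ be as in Lemma \ref{aux}, and put $m=q^k-1\le qd^4$.

Since $d$ is prime to $q-1$, there is $\lambda\in\F_q^*$ such that $\lambda a$ has norm $1$ from $R/P$ to $\F_q$. Then $\lambda a$ is a $(q-1)$-th power modulo $P$. Since $k<d$, we have $\gcd(m,q^d-1)=q-1$, so $\lambda a$ is in fact an $m$-th power modulo $P$.

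By Lemma \ref{cover}, $\lambda a\equiv A^m\pmod P$, where $A$ is a product of distinct primes of degree $k$ and $h(A)=O(d)$. Fermat's theorem gives $P^m\equiv1\pmod A$. By Lemma \ref{move},
$$ [a,b]=[\lambda a,P]=[A^m,P]=[A,P^m]=1 $$
at height $md=O(qd^5)=O(q^2n^5)$. \qed

\section{Boundedly many factors: number case}\label{num}

Let $R=\Z$, and let $y=n^{20}$, $\cL$ and $P$ be as in Lemma \ref{aux}. By Lemma \ref{known}(4) there is an even integer
$$ m\le n^{O(\log\log n)} $$
and a set $\cP$ of $n^{23}$ primes $p$ with $p-1\mid m$.

A {\bf ratio} is a quotient $s\ne1$ of two coprime squarefree products of primes from $\cP$. A {\bf subset product} of a family is the product of a possibly empty subfamily. The next lemma constructs the intermediate modulus.

\begin{lm}\label{adapt}
There are distinct primes $\ell_1,\dots,\ell_r\in\cL$, with $r=O(n)$, and families of ratios $\Sigma_1,\dots,\Sigma_r$, such that no prime of $\cP$ occurs in two of the ratios and the following hold.
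\begin{enumerate}
\item The number $(\ell_i-1)/2$ is prime to $m$. In particular, $\ell_i\notin\cP$.
\item Every $s\in\Sigma_i$ satisfies $s\equiv1\pmod{\ell_1\cdots\ell_{i-1}}$.
\item Every non-zero square modulo $\ell_i$ is the square of a subset product of $\Sigma_i$.
\item Every class in $(\Z/P)^*$ is a subset product of $\ell_1,\dots,\ell_r$.
\end{enumerate}
\end{lm}

\begin{proof}
We proceed step by step. We shall see that the process stops after at most $r_0=O(n)$ steps. Put
$$ u=\lceil\log_2y\rceil,\qquad w=ur_0+1=O(n\log n). $$
Suppose that $\ell_1,\dots,\ell_{i-1}$ have been chosen. We first choose $\Sigma_i$. Then we show that almost every $\ell\in\cL$ satisfies (1) and (3), and that a positive proportion makes progress towards (4).

\medskip
$\bullet$ {\bf Step 1: the family $\Sigma_i$.} Take $w$ unused primes from $\cP$. They have $2^w>\ell_1\cdots\ell_{i-1}$ subset products, so two of these are congruent modulo $\ell_1\cdots\ell_{i-1}$. Their quotient is a ratio satisfying (2). Its numerator and denominator are at most $(m+1)^w$.

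Repeat this with fresh primes to form $2y$ {\bf batches} of $u$ ratios each, and let $\Sigma_i$ be their union. The whole process uses at most $2r_0yuw<n^{23}$ primes, so $\cP$ is not exhausted.

\medskip
$\bullet$ {\bf Step 2: condition (1).} If (1) fails for $\ell\in\cL$, then $\ell\equiv1$ modulo a prime factor of $m$ that exceeds $y^{1/5}$. This happens for $O(y^{4/5}\log m)=o(|\cL|)$ primes $\ell$. We discard them, together with $\ell_1,\dots,\ell_{i-1}$.

\medskip
$\bullet$ {\bf Step 3: condition (3).} Let $Q_\ell$ be the group of non-zero squares modulo $\ell$. By the definition of $\cL$, its proper subgroups have order at most $y^{4/5}$. Call a batch {\bf good} for $\ell$ if the squares of its members generate $Q_\ell$. We count the exceptions as in the larger sieve \cite{Ga} and in \cite{GM}.

Fix a batch. Its $2^u\ge y$ subset products are distinct rational numbers. If the batch is not good for $\ell$, they fall into at most $2y^{4/5}$ classes modulo $\ell$. By Cauchy--Schwarz, at least $2^{2u}/(4y^{4/5})$ ordered pairs of distinct subset products are then congruent modulo $\ell$. On the other hand, a given pair is congruent modulo only $O(uw\log m)$ primes. So the number of $\ell$ for which the batch is not good is
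$$ O(y^{4/5}uw\log m)=o(|\cL|). $$
Averaging over the $2y$ batches, we see that all but $o(|\cL|)$ primes $\ell$ have at least $y$ good batches.

Every such $\ell$ satisfies (3). Indeed, let $S\subseteq Q_\ell$ be the set of squares of subset products of the batches examined so far. If $S\neq Q_\ell$, then the next good batch contains some $s$ with $Ss^2\ne S$, so the set grows. Since $|Q_\ell|<y$, it eventually fills $Q_\ell$.

\medskip
$\bullet$ {\bf Step 4: progress towards (4).} Now let $S\subseteq(\Z/P)^*$ be the set of subset products of $\ell_1,\dots,\ell_{i-1}$. If $S$ is the whole group, we stop. Otherwise put
$$ W=|S|\Big(1-\frac{|S|}{P-1}\Big). $$
By \eqref{gap}, the average over $\cL$ of any non-trivial character has absolute value at most $1/2$. By Parseval's identity, the average of $|S\ell\setminus S|$ over $\ell\in\cL$ is therefore at least $W/2$. Moreover,
$$ |S\ell\setminus S|\le\min(|S|,\,P-1-|S|)\le2W. $$
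Hence $|S\ell\setminus S|\ge W/4$ for at least one seventh of the primes $\ell\in\cL$. Choose $\ell_i$ among these, avoiding the $o(|\cL|)$ exceptions of Steps 2 and 3.

As long as $S$ fills at most half of the group, each step multiplies $|S|$ by at least $9/8$. After that, each step multiplies the size of the complement by at most $7/8$. So (4) is reached after $r_0=O(\log P)=O(n)$ steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} for $R=\Z$]
Since $P\equiv3\pmod4$, one of $\pm a$ is a square modulo $P$. By (4) there is a divisor $A$ of $\ell_1\cdots\ell_r$ with $\pm a\equiv A^2\pmod P$. At height $n\log n$ we have
\begin{equation}\label{sq}
[a,b]=[\pm a,P]=[A^2,P]=[A,P^2].
\end{equation}

By (1), raising to the power $m/2$ is an automorphism of $Q_{\ell_i}$. So by (3) we can successively choose subset products $s_i$ of $\Sigma_i$ such that
$$ (s_1\cdots s_i)^m\equiv P^2\pmod{\ell_i}. $$
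By (2), later choices do not disturb earlier congruences. Write $s_1\cdots s_r=f_1/f_2$ in lowest terms. Then $f_1$ and $f_2$ are squarefree products of primes from $\cP$, they are prime to $A$, and
$$ P^2f_2^m\equiv f_1^m\pmod A. $$
Their heights are $O(H)$, where $H=n^{23}\log m$.

Fermat's theorem gives $A^m\equiv1\pmod{f_j}$ for $j=1,2$. By Lemma \ref{move},
$$ [A,f_j^m]=[A^m,f_j]=1 $$
at height $mH$. Hence $[A,P^2]=1$ at this height. Together with \eqref{sq}, this shows that $[a,b]$ is $mH$-trivial. Finally, $mH\le n^{O(\log\log n)}$.
\end{proof}

\section{Factors of linear height}\label{lin}

We prove Theorem \ref{B} for both rings at once. In the function case take $d=4n$. Then $\log y=O(\log n)$ over $\Z$, and $\log y=O(\log(qn))$ over $\F_q[t]$. By Lemmas \ref{aux} and \ref{cover},
$$ [a,b]=[a,P]=[A,P] $$
at height $n$, where $A$ is a product of $O(n)$ distinct primes from $\cL$ and $h(A)=O(n)$.

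Let $\Omega$ be the set $\{1,\dots,y^2\}$ in the number case, and the set of polynomials of degree $<k$ in the function case. Put $J=3\lceil\log_2y\rceil$.

\begin{lm}\label{random}
There are $\omega_1,\dots,\omega_J\in\Omega$, prime to $A$, such that for every prime $\ell\mid A$ the class of $P$ modulo $\ell$ is a subset product of $\omega_1,\dots,\omega_J$.
\end{lm}

\begin{proof}
We follow Erd\H os and R\'enyi \cite{ER}. Choose the $\omega_i$ independently and uniformly in $\Omega$, and fix $\ell\mid A$. The distribution of $(\omega_i\bmod\ell)_i$ is within total variation distance $O(J/|R/\ell|)$ of the uniform distribution on $((R/\ell)^*)^J$.

Under the latter distribution, the $2^J-1$ non-empty subset products are uniform and pairwise independent. By Chebyshev's inequality they miss the class of $P$ with probability at most $y/(2^J-1)$. Summed over the $O(n)$ primes $\ell\mid A$, both errors tend to $0$ as $n\to\infty$, uniformly in $q$.
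\end{proof}

Let $A_i$ be the product of those primes $\ell\mid A$ whose subset product involves $\omega_i$. Choose $x_i$ of height $O(n)$ with
$$ x_i\equiv\omega_i\pmod{A_i},\qquad x_i\equiv1\pmod{A/A_i}. $$
Then $x_1\cdots x_J\equiv P\pmod A$. At height $n$ we have
$$ [A,x_i]=[A_i,\omega_i]=[A_i\bmod\omega_i,\,\omega_i]. $$

We claim that the last symbol is $n$-trivial. Over $\Z$ its entries have height $O(\log n)$, and the claim follows from Theorem \ref{A}. Over $\F_q[t]$ its entries have height at most $k$. If $q\ge n^{1/3}$, then $k\le13$ and the Euclidean algorithm suffices. If $q<n^{1/3}$, then $k=O(\log n)$, and Theorem \ref{A} gives height $O(q^2k^5)=O(n)$.

Let $X_i$ be the residue of $x_1\cdots x_i$ modulo $A$, with $X_0=1$. At height $n$ we have
$$ [A,X_i]=[A,X_{i-1}][A,x_i]=[A,X_{i-1}]. $$
So each of the $J$ steps from $[A,1]$ to $[A,P]$ costs $O(1)$ root elements of height $O(n)$. Since $J=O(\log y)$, Theorem \ref{B} follows. \qed

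\section{The lower bound}\label{low}

In this section $\beta$ is a long root. Fix distinct elements $c_1,\dots,c_n\in\F_q$, and put $a=\prod_j(t-c_j)$.

\begin{lm}\label{rank}
Let $\Bbbk\supseteq\F_q$ be an algebraically closed field. Let $\gamma\in\SL(2,\Bbbk[t])$ have first row $(a,b)$, and suppose that $\phi_\beta(\gamma)$ is a product of $L$ root elements over $\Bbbk[t]$. Then the values $u_j=b(c_j)$ generate a field of transcendence degree $O(L)$ over $\F_q$.
\end{lm}

\begin{proof}
The first half follows van der Kallen \cite{vdK}. Put $F=\Bbbk(t)$. A matrix $\delta\in\SL(2,F)$ with $\delta_{11}\ne0$ has the standard lift
$$ \lambda(\delta)=x_{-\beta}(\delta_{21}/\delta_{11})\,h_\beta(\delta_{11})\,x_\beta(\delta_{12}/\delta_{11})\in\St(\Phi,F). $$
The given product defines another lift of $\phi_\beta(\gamma)$. The quotient of the two lifts lies in $K_2(\Phi,F)$. Let $\xi$ be its image in $K_2(F)$ under Matsumoto's homomorphism \cite{Ma}. We write $K_2(F)$ additively.

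Bring the word to Bruhat normal form in $\St(\Phi,F)$ one letter at a time, as in \cite{Sb}. Each letter produces $O(1)$ Steinberg symbols. So $\xi$ is a sum of $N=O(L)$ symbols.

Next we compute the tame symbols of $\xi$. For the local ring $\mathcal O$ at a point of the affine line, $K_2(\Phi,\mathcal O)$ is generated by symbols of units \cite{Sn}, and these have trivial tame symbol. At a point other than the $c_j$ both lifts are defined over $\mathcal O$, so the tame symbol of $\xi$ is trivial there.

At $c_j$ the element $a+b$ is a unit. So the standard lift of $\gamma'=\gamma\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ is defined over $\mathcal O$. The rank one relations show that $\lambda(\gamma)x_{-\beta}(1)$ and $\lambda(\gamma')$ differ by $\pm\{a,a+b\}$, up to symbols with an entry $-1$. Hence the tame symbol of $\xi$ at $c_j$ is $\pm u_j^{\varepsilon_j}$, with $\varepsilon_j=\pm1$. By the Bass--Tate exact sequence for $K_2(\Bbbk(t))$,
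\begin{equation}\label{bt}
2\Big(\xi-\sum_j\pm\{t-c_j,u_j\}\Big)\in K_2(\Bbbk)
\end{equation}
for suitable signs.

Now suppose that $u_1,\dots,u_s$ are algebraically independent, and extend them to a transcendence basis of $\Bbbk$ over $\F_q$. Choose a valuation $v$ of $\Bbbk$ whose values on this basis are linearly independent over $\Q$. Its residue field is $\overline\F_q$, and its value group $\Gamma$ is a $\Q$-vector space. Extend $v$ to $F$ by the Gauss valuation.

For $f\in F^*$, scale $f$ by an element of $\Bbbk^*$ so that its valuation is $0$, and reduce. This gives a well defined element $\bar f$ of $V=(\overline\F_q(t)^*/\overline\F_q^{\,*})\otimes\Q$. Put
$$ \partial\{f,f'\}=\bar f\otimes v(f')-\bar f'\otimes v(f)\in V\otimes\Gamma. $$
This expression is bimultiplicative. It vanishes for $f'=1-f$, as one sees by distinguishing the signs of $v(f)$ and $v(1-f)$. So $\partial$ is defined on $K_2(F)$, and it vanishes on $K_2(\Bbbk)$. By \eqref{bt},
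$$ \partial\xi=\sum_j\pm\,\overline{(t-c_j)}\otimes v(u_j). $$
The elements $\overline{t-c_j}$ are linearly independent in $V$, so this tensor has rank at least $s$. But $\xi$ is a sum of $N$ symbols, so the rank is at most $2N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For every $(u_j)\in(\F_q^*)^n$ there is a polynomial $b$ of degree $<n$ with $b(c_j)=u_j$. Complete $(a,b)$ to a matrix $\gamma$ of height $O(n)$. Suppose that all $(q-1)^n$ elements $\phi_\beta(\gamma)$ are products of $L$ root elements with parameters of degree $<D$.

Fix one of the $|\Phi|^L$ sequences of roots. The coefficients of the parameters range over the affine space $\mathbb A^{LD}$. Let $X\subseteq\mathbb A^{LD}$ be the set where the product has the form $\phi_\beta(\gamma)$ with $\gamma_{11}=a$. For a suitable constant $C_1$, the set $X$ is defined by equations of degree $\le C_1L$. The map $X\to\mathbb A^n$ given by the values $\gamma_{12}(c_j)$ also has degree $\le C_1L$.

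By B\'ezout's inequality \cite{He}, the degrees of the irreducible components of $X$ over $\overline\F_q$ add up to at most $(C_1L)^{LD}$. Apply Lemma \ref{rank} at the generic point of a component. After increasing $C_1$, we find that its image has dimension at most $C_1L$. So the closure of the image has degree at most $(C_1L)^{C_1L}$ times that of the component.

An affine variety of dimension $s$ and degree $\delta$ has at most $\delta q^s$ points with coordinates in $\F_q$. Therefore
$$ (q-1)^n\le|\Phi|^L\,(C_1L)^{LD+C_1L}\,q^{C_1L}. $$
Taking logarithms, we get $n\log q=O\big(LD\log(2L)+L\log q\big)$. This contradicts the hypotheses if $c$ is small enough.
\end{proof}

\section{Concluding remarks}\label{end}

We close with three open problems.

\smallskip
$\bullet$ Is there a single ring $R$, equal to $\Z$ or $\F_q[t]$, over which bounded elementary generation is efficient? Theorem \ref{C} suggests that there is none. Its proof gives nothing for fixed $q$, because the B\'ezout bound then exceeds the number of matrices being counted.

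\smallskip
$\bullet$ Can the bound in Theorem \ref{A} be made polynomial over $\Z$? The factor $\log\log n$ enters only through the size of $m$. It cannot be removed by a better choice of $m$, since the number of primes $p$ with $p-1\mid m$ is at most the number of divisors of $m$, which is $m^{O(1/\log\log m)}$.

\smallskip
$\bullet$ Do Theorems \ref{A} and \ref{B} extend to all Dedekind rings of arithmetic type? In Theorem \ref{A} one would like the number of factors to be independent of the ring, as it is in \cite{KPV2}. Lemma \ref{move} applies without change. The reduction of Section \ref{red} and the arithmetic of Sections \ref{support} and \ref{num} would have to take the class group and the units into account.

\end{document}
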